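\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\eref}[1]{eq.~(\ref{#1})}
\newcommand{\gam}{\hat{\gamma}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\hp}{\hat{\mathbf{p}}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\result}[2]{\par\medskip\noindent\textbf{Result #1.} \emph{#2}\par\medskip}

\begin{document}

\title{Gribov horizon and $i$-particles:\\ physical operators in every glueball channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which glueball operators can be given a K\"all\'en-Lehmann representation at leading order of the Gribov-Zwanziger theory. Every Yang-Mills operator with an even number of gluons has a soft deformation, local in the $i$-particle field strengths, whose correlator has only a real cut and a positive spectral density. All these deformations can be made positive simultaneously. With an odd number of field strengths no such operator exists. For SU($N$) with $N\ge3$ every $J^{PC}$ is reached, and the lowest possible threshold is $2\gam^2$ for $C=+$ and $8\gam^2$ for $C=-$, where $\gam$ is the Gribov mass. We give explicit operators for all $J^{P+}$ and for $1^{\pm-}$. The analysis also covers the refined theory with complex masses.
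\end{abstract}

A theory of confinement has to remove the gluons from the spectrum and to produce glueballs in their place. In the Gribov-Zwanziger approach the first task is accomplished at tree level, while the second has so far been treated one operator at a time.

The approach restricts the Landau gauge functional integral of SU($N$) Yang-Mills theory to the region where the Faddeev-Popov operator is positive \cite{Gribov}. With auxiliary fields this restriction becomes a local action \cite{Zwanziger}. One of these fields, $V^a_\mu$, mixes with the gluon. For the transverse components one has
\begin{align}
S_{\rm quad}=\int d^4x\,\Big(\tfrac12A^a_\mu(-\partial^2)A^a_\mu+\tfrac12V^a_\mu(-\partial^2)V^a_\mu+i\gam^2A^a_\mu V^a_\mu\Big),
\end{align}
which yields the positivity violating gluon propagator $k^2/(k^4+\gam^4)$. The diagonal fields $\lambda=(A+V)/\sqrt2$ and $\eta=(A-V)/\sqrt2$ have squared masses $\pm i\gam^2$ and are known as $i$-particles \cite{Baulieu,Sorella}. In the refined theory the squared masses acquire a real part \cite{RGZ,Garcia}. To cover both cases we give $\lambda$ and $\eta$ the masses
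\begin{align}
m=\alpha+i\beta,\qquad \bar m=\alpha-i\beta,\qquad \alpha,\beta>0 .
\end{align}
The original theory has $\alpha=\beta=\gam/\sqrt2$.

The one-loop correlator of $F_{\mu\nu}^2$ has complex cuts besides a physical one \cite{Zwanziger}. It was therefore proposed in \cite{Baulieu} to deform the Yang-Mills observables until only real cuts with positive densities remain. The main result of \cite{Sorella}, based on \cite{Baulieu}, is that this works at leading order for a scalar and a pseudoscalar bilinear in $\lambda$ and $\eta$. Products of several pairs were treated in a scalar toy model \cite{Baulieu}. Later work developed cut rules for complex masses \cite{DudalGuimaraes} and added the channels $2^{++}$ and $2^{-+}$, with positivity examined case by case \cite{Capri,DGS1,DGS2}. Positive bilinears have recently been found in related models as well \cite{Asorey,Amaral,Lemes}. Holdom \cite{Holdom} imposes equal numbers of the two conjugate particles as a superselection rule, and he observes that a scalar pair has positive or negative norm according to its symmetry under exchange. Our one-loop formula is the version of this observation for local operators made of vector fields.

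Here we carry out the proposal of \cite{Baulieu} at leading order in the coupling for every spin and any number of gluons. We first find the exact condition for the absence of complex cuts. It excludes all three-gluon operators, which are the usual interpolating fields for $C=-$. We then show that real cuts do not imply positivity. Our main result is that positivity can nevertheless always be restored when the number of gluons is even.

\paragraph{Setting up the problem}
An \emph{operator} is a Wick polynomial, with complex coefficients and no constant term, in the field strengths $\lambda^a_{\mu\nu}=\partial_\mu\lambda^a_\nu-\partial_\nu\lambda^a_\mu$ and $\eta^a_{\mu\nu}$ and their derivatives. It is a color singlet unless a color index is shown. From now on indices refer to Minkowski components with metric $g={\rm diag}(-,+,+,+)$. Correlators are evaluated at Euclidean points $x=(-it,\mathbf x)\ne0$, so subtraction terms play no role. The only contractions are
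\begin{align}\label{prop}
\langle\lambda^a_{\mu\nu}(x)\lambda^b_{\rho\sigma}(0)\rangle=-\delta^{ab}\big(g_{\nu\sigma}\partial_\mu\partial_\rho-g_{\mu\sigma}\partial_\nu\partial_\rho-g_{\nu\rho}\partial_\mu\partial_\sigma+g_{\mu\rho}\partial_\nu\partial_\sigma\big)\Delta_m(x)
\end{align}
and its analogue for $\eta$ with $\bar m$, where $\Delta_M(x)=MK_1(M|x|)/(4\pi^2|x|)$.

A term with $n$ factors $\lambda$ and $n'$ factors $\eta$ has \emph{type} $(n,n')$, and it is \emph{balanced} if $n=n'$. Terms of different type have no mixed correlator. The \emph{dimension} of a term counts its fields and derivatives, not its coefficient. Hermitian conjugation is antilinear and exchanges $\lambda$ with $\eta$, so that $A$ and the action are Hermitian.

A tensor operator has a \emph{spectral representation} if its correlator is a finite sum of derivatives of integrals $\int_0^\infty d\mu(\tau)\Delta_{\sqrt\tau}(x)$, with complex measures $\mu$ of polynomial growth. We read off the density in the rest frame,
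\begin{align}\label{rest}
\int d^3x\,\langle O(x)O'(0)\rangle=\int dE\,e^{-Et}\rho_E(O,O'),\qquad t>0,\quad\tau=E^2 .
\end{align}
For a scalar, $\rho_E$ is the usual K\"all\'en-Lehmann density. A Hermitian tensor operator, or a family of them, is \emph{physical} if its correlators have spectral representations and the matrix $\rho_E$ of all components is positive semidefinite and not identically zero.

Let $\cP_J$ be $(\partial^2)^J$ times the projector on symmetric, traceless and transverse tensors of rank $J$. It is a polynomial in $\partial$. The \emph{channel} $J^{PC}$ consists of the operators $\cP_J[T]$ whose spatial components have parity $P$ and charge conjugation $C$. Different channels are orthogonal in \eref{rest}. Within a channel, $\rho_E(O,O')$ is a number times the unit matrix of spin $J$, and we use the same symbol for this number. It is symmetric in $O$ and $O'$, because $x\to-x$ is a Euclidean rotation. It is real for Hermitian operators, because complex conjugation exchanges the two propagators.

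Now let $\cO$ be a Hermitian gauge invariant Yang-Mills operator of definite dimension and channel. We keep its lowest order term and assume that its free correlator is non-zero. Suppose this term has $2n$ field strengths. Insert $A=(\lambda+\eta)/\sqrt2$ and call the balanced part $O$. Then $O=c_n\cO$ up to terms containing $V$, with $c_n=4^{-n}\binom{2n}{n}$. At $m=0$ the correlators of such balanced parts are $c_n$ times those of free Yang-Mills theory. A \emph{soft deformation} of $\cO$ is a Hermitian operator of type $(n,n)$, in the same channel, of the form
\begin{align}\label{soft}
\hat O=(\partial^2)^\ell O+(\text{lower dimension})+(\text{terms vanishing by the massless field equations}).
\end{align}
The factor $(\partial^2)^\ell$ does not change the states that $O$ creates. By \eref{uv} below, the density of $\hat O$ at large $\tau$ is asymptotic to $c_n\tau^{2\ell}$ times the Yang-Mills density.

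\paragraph{Locating the cuts}
Our basic tool fuses two propagators into one. Let $\re M_1,\re M_2>0$, and let $Q$ be a polynomial in the derivatives $\partial_1,\partial_2$ acting on the two factors. Then
\begin{align}
Q(\partial_1,\partial_2)\,\Delta_{M_1}(x)\Delta_{M_2}(x)&=\int_0^\infty dz\,\frac{\kappa}{8\pi^2M}\,\langle Q\rangle(\partial)\,\Delta_M(x),\qquad M=M_1+M_2+z,\label{fusion}\\
\kappa&=\sqrt z\,\sqrt{z+2M_1}\,\sqrt{z+2M_2}\,\sqrt{z+2M_1+2M_2}.\nonumber
\end{align}
Here $\langle Q\rangle(K)$ is the average of $Q(\zeta K+k_\perp,(1-\zeta)K-k_\perp)$ over the directions of a vector $k_\perp$ orthogonal to $K$, with
\begin{align}
K^2=M^2,\qquad \zeta=\frac{M^2+M_1^2-M_2^2}{2M^2},\qquad k_\perp^2=-\frac{\kappa^2}{4M^2}.
\end{align}
The odd moments of $k_\perp$ vanish. The even ones are multiples of symmetrized products of $\kappa^2M^{-4}(K^2g_{\mu\nu}-K_\mu K_\nu)$. Hence $\langle Q\rangle$ is a polynomial in $K$, $M_1^2/M^2$ and $M_2^2/M^2$.

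For positive masses \eref{fusion} is the standard two-body phase space formula, $\kappa^2$ being the K\"all\'en function. All four radicands lie in the right half plane, and $\Delta_M(x)$ decays exponentially in $z$. Both sides are therefore holomorphic in $M_1$ and $M_2$, which proves the formula for complex masses.

Fusing the lines one after another, we find that a correlator of type $(n,n')$ equals
\begin{align}\label{ray}
G_{nn'}(x)=\int_0^\infty du\;\sigma_{nn'}(u,\partial)\,\Delta_{nm+n'\bar m+u}(x).
\end{align}
The polynomial $\sigma_{nn'}$ is an integral over the simplex $z_1+\dots+z_{n+n'-1}=u$. All intermediate masses lie in the sector $|\arg M|\le\arg m$, and their real parts increase at each step. The ratios $M_1/M$ and $M_2/M$ are thus uniformly bounded. Rescaling $z_j=uy_j$ now gives two facts. First, the coefficients of $\sigma_{nn'}$ are polynomially bounded and equal $u^{(3n+3n'-5)/2}$ times functions analytic on $u\ge0$. Second, the limit $|m|\to0$ can be taken by dominated convergence. By scaling, balanced operators of dimensions $d$ and $d'$ then obey
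\begin{align}\label{uv}
\rho_E(O,O')=E^{d+d'-4}\big(\rho^0(O,O')+o(1)\big),\qquad E\to\infty,
\end{align}
where $\rho^0$ is the massless density at $E=1$.

For $n=n'$ the masses in \eref{ray} are real, so balanced operators have a spectral representation. It remains to exclude cancellations among unbalanced types. Fix a Euclidean unit vector $\hat x$ and group the types by $q=n-n'$. Each component of the correlator takes the form
\begin{align}\label{charge}
G(t\hat x)=\sum_q e^{-iq\beta t}h_q(t).
\end{align}
By \eref{ray} and the large argument behavior of the Bessel functions, each $h_q$ is holomorphic and bounded for $\re t\ge1$. If $G$ has a spectral representation, it is bounded there too. (Growth in real time as a signal of complex singularities was used for propagators in \cite{Hayashi}.)

Let $q$ be the largest value with $h_q\not\equiv0$, and suppose $q>0$. Then \eref{charge} gives $h_q(1+iy)=O(e^{-\beta y})$ as $y\to+\infty$. But a bounded holomorphic function in a half plane that is not identically zero satisfies $\int dy\,(1+y^2)^{-1}\log|h_q(1+iy)|>-\infty$ \cite{Koosis}. This is a contradiction. Negative $q$ are excluded in the same way with $y\to-\infty$.

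For each $q\ne0$ the sum of the $G_{nn'}$ with $n-n'=q$ therefore vanishes. By uniqueness of the Laplace transform, so does the sum of their rest frame densities. These start at the distinct values $\re M=(n+n')\alpha$. The lowest one vanishes on an interval, and hence identically by analyticity. The others follow in turn. By covariance, $\sigma_{nn'}(u,K)$ then vanishes on the whole shell $K^2=M^2$, so $G_{nn'}=0$.

\result{1}{A tensor operator has a spectral representation if and only if each of its unbalanced components has a vanishing correlator. The component of type $(n,n)$ contributes only for $\tau\ge4n^2\alpha^2$. In particular, no operator with an odd number of field strengths is physical.}

\paragraph{Determining the sign at one loop}
Consider type $(1,1)$. In the rest frame $\lambda$ has energy and momentum $(\omega,\bp)$ and $\eta$ has $(\bar\omega,-\bp)$, where
\begin{align}
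\omega=\frac E2+\frac{i\im m^2}{E},\qquad p=|\bp|=\frac{\kappa}{2E},\qquad\kappa^2=(\tau-4\alpha^2)(\tau+4\beta^2).
\end{align}
The momentum $\bp$ is real. We define the amplitude $\cA_O(\hp;i,j)$ by inserting into $O$ the plane waves with these momenta. Their electric and magnetic fields are
\begin{align}\label{waves}
\mathbf E=\omega\,\ve_\perp+m\,\ve_\parallel,\quad\mathbf B=\bp\times\ve,\qquad
\mathbf E'=\bar\omega\,\ve'_\perp+\bar m\,\ve'_\parallel,\quad\mathbf B'=-\bp\times\ve' .
\end{align}
Primes refer to $\eta$. The labels $i$ and $j$ stand for a color together with a vector $\ve$ or $\ve'$ from a fixed real orthonormal basis.

For two real masses these are the polarization states of Proca fields, and
\begin{align}\label{twobody}
\rho_E(O',O)=\frac{\kappa}{16\pi^2\tau}\int\frac{d\Omega}{4\pi}\sum_{i,j}\tilde\cA_{O'}(\hp;i,j)\,\cA_O(\hp;i,j).
\end{align}
The annihilation amplitude $\tilde\cA$ differs from $\cA$ by the sign of every derivative acting on the field strengths. At fixed $z$ both sides are holomorphic in the masses, so \eref{twobody} holds for $m$ and $\bar m$ as well. Complex conjugation exchanges $(\omega,m)$ with $(\bar\omega,\bar m)$, and \eref{waves} gives, monomial by monomial,
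\begin{align}
\tilde\cA_{O^\dagger}(\hp;i,j)=\overline{\cA_O(-\hp;j,i)} .
\end{align}
Let $\cA^\pm$ be the even and odd parts of $\cA$ under the exchange $(\hp;i,j)\to(-\hp;j,i)$. With the positive scalar product defined by $\int\frac{d\Omega}{4\pi}\sum_{i,j}$, we obtain
\begin{align}\label{sign}
\rho_E(O'^\dagger,O)=\frac{\kappa}{16\pi^2\tau}\Big[(\cA^+_{O'},\cA^+_O)-(\cA^-_{O'},\cA^-_O)\Big].
\end{align}
Together with Result 1, this decides for any bilinear whether it is physical.

A singlet wave with orbital angular momentum $L$ and spin $S$ has $C=+$, $P=(-1)^L$ and exchange parity $(-1)^{L+S}$. The numbers of positive and negative waves are therefore
\begin{center}
\begin{tabular}{c|cccc}
 & $J=0$ & $J=1$ & even $J\ge2$ & odd $J\ge3$\\ \hline
$P=+$ & $(2,0)$ & $(1,2)$ & $(4,1)$ & $(2,2)$\\
$P=-$ & $(1,0)$ & $(1,3)$ & $(2,2)$ & $(1,4)$
\end{tabular}
\end{center}
Spin zero, the case considered in \cite{Sorella}, is the only one in which positivity is automatic. For $\lambda^a_{\mu\nu}\eta^{a\mu\nu}$ in the original theory \eref{sign} gives $(N^2-1)\kappa(\tau^2+2\gam^4)/(8\pi^2\tau)$. This is the density of \cite{Sorella} with the prefactor $12$ replaced by $4$. Our normalization agrees with $c_1=\frac12$ times the free density $(N^2-1)\tau^2/(4\pi^2)$ of $F_{\mu\nu}^2$.

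The negative waves matter already for the standard $2^{-+}$ operator. In the rest frame its balanced part is proportional to the traceless part of $E_{(k}B'_{l)}+B_{(k}E'_{l)}$. For two transverse polarizations the amplitude is
\begin{align}
p\re\omega\;[\hp\cdot(\ve\times\ve')]\big(\tfrac13\delta_{kl}-\hat p_k\hat p_l\big)-ip\im\omega\,\big[(\hp\times\ve)_{(k}e'_{l)}+e_{(k}(\hp\times\ve')_{l)}\big].
\end{align}
The first term is even and the second is odd. Summed over polarizations and over $k,l$, they contribute $\frac43p^2(\re\omega)^2$ and $-8p^2(\im\omega)^2$. The states with one longitudinal polarization add $p^2(m^2+\bar m^2)$. Up to a positive factor the density is thus
\begin{align}\label{negative}
\tau^2+6\tau\re m^2-24(\im m^2)^2 .
\end{align}
In the original theory it is negative for $2\gam^2<\tau<\sqrt{24}\,\gam^2$.\footnote{In eq.~(15) of the arXiv version of \cite{DGS2} the last two signs are reversed. That expression cannot hold: for real $m$, where the fields are ordinary Proca fields, it would change sign at $\tau=6m^2$.} Keeping the balanced part of an observable is therefore not enough.

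To remove the odd waves, let $\partial_\lambda$ and $\partial_\eta$ differentiate only the $\lambda$ factors and only the $\eta$ factors of a product. With $\tilde\lambda$ the dual field strength, define
\begin{align}\label{blocks}
K=\partial_\lambda+\partial_\eta,\quad r=K^2\partial_\lambda-(K\cdot\partial_\lambda)K,\quad\cB_\mu=K^\nu\tilde\lambda_{\nu\mu},\quad\Phi=m^{-1}K^\nu\partial_\lambda^\mu\lambda_{\mu\nu},
\end{align}
and define $\cB'$ and $\Phi'$ in the same way from $\eta$ and $\bar m$. In an amplitude they become, up to constant phases,
\begin{align}\label{blocksrest}
K\to(E,\mathbf0),\qquad r\to(0,\tau\bp),\qquad\cB\to(0,E\,\bp\times\ve),\qquad\Phi\to E\,\bp\cdot\ve,
\end{align}
with $(\bp,\ve)$ replaced by $(-\bp,\ve')$ for the primed objects. Neither $\omega$ nor $m$ appears. The exchange therefore acts as the formal substitution $r\to-r$, $\cB\leftrightarrow\cB'$, $\Phi\leftrightarrow\Phi'$. A bilinear in these objects with real coefficients that is invariant under this substitution is Hermitian and has $\cA^-=0$. By \eref{sign}, all such bilinears together form a physical family.

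This family meets every channel with $C=+$. In the following table colors are contracted, $r^J$ is a tensor power, and $\varepsilon(\dots)$ denotes contraction with the Levi-Civita tensor.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
channel & operator & density\\ \hline
$J^{++}$, $J$ even & $\cP_J[\,r^J\,\cB\cdot\cB'\,]$ & $\tau^{3J-1}\kappa^{2J+5}$\\
$J^{-+}$, $J$ even & $\cP_J[\,r^J\,\varepsilon(K,r,\cB,\cB')\,]$ & $\tau^{3J+1}\kappa^{2J+7}$\\
$J^{++}$, $J$ odd & $\cP_J[\,r^{J-1}(\Phi\cB'+\Phi'\cB)\,]$ & $\tau^{3J-2}\kappa^{2J+3}$\\
$J^{-+}$, $J$ odd & $\cP_J[\,r^{J-1}\varepsilon(\,\cdot\,,K,r,\Phi\cB'-\Phi'\cB)\,]$ & $\tau^{3J}\kappa^{2J+5}$
\end{tabular}
\end{center}
The densities are given up to positive constants. They follow from \eref{blocksrest}, since each amplitude is a monomial in $E$ and $p$ times a fixed non-zero function of $\hp$, $\ve$ and $\ve'$.

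The family also contains a soft deformation of every two-gluon operator. Write its balanced part $O$ in terms of the potentials, and substitute
\begin{align}\label{subst}
\partial_\lambda\to\frac K2+\frac r{K^2},\qquad\partial_\eta\to\frac K2-\frac r{K^2},\qquad\lambda_\mu\to\pm\frac{4\,\varepsilon_{\mu\nu\rho\sigma}K^\nu r^\rho\cB^\sigma}{(K^2)^3},
\end{align}
together with the exchanged expression for $\eta_\mu$. At $m=0$ the first two substitutions are identities. Since then $p^2=\tau/4$, the third returns the transverse potential $(0,\ve_\perp)$ for one choice of the sign. By gauge invariance the massless amplitude is unchanged. Multiplying by a power of $K^2=\partial^2$ gives a local operator of the form (\ref{soft}). It is invariant under the formal exchange because $O$ is symmetric in $\lambda$ and $\eta$.

\paragraph{Finding positive directions for several pairs}
For $n\ge2$ pairs one cannot simply multiply physical bilinears, because Wick contractions pair up their constituents in new ways. Fix $n\ge2$ and a channel, with $N\ge3$ if $C=-$. Let $\cV$ be the real vector space of its Hermitian operators of type $(n,n)$, and set $E_0=2n\alpha$ and $s=E-E_0$.

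In the correlator of an operator $X$ of this type and channel, we fuse all $\lambda$ lines to the mass $M_1=nm+u$ and all $\eta$ lines to $M_2=n\bar m+v$. Then we fuse these two. On the triangle $T_s=\{u,v\ge0,\ u+v\le s\}$, with $z=s-u-v$, this produces a weight
\begin{align}\label{weight}
w_X=(uv)^{(3n-5)/2}z^{1/2}\,b_X(u,v,z),
\end{align}
where $b_X$ is analytic on the closed octant $u,v,z\ge0$. Under the integral $\partial_\lambda^2$ and $\partial_\eta^2$ become $M_1^2$ and $M_2^2$. For polynomials $f,f'$ in $\partial_\lambda^2$ and $\partial_\eta^2$ we thus have
\begin{align}\label{cluster}
\rho_E(fX,f'X)=\int_{T_s}du\,dv\;f(M_1^2,M_2^2)\,f'(M_1^2,M_2^2)\,w_X .
\end{align}

We need an $X$ whose weight does not vanish. Take
\begin{align}\label{seed}
X=\cP_J\big[\,r^J\,W_\mu[\lambda]\;\partial^\mu\Sigma[\eta]\,\big],
\end{align}
where $W_\mu$ is a vector and $\Sigma$ is a scalar or pseudoscalar, both of degree $n$ in a field strength $F$. Write $F\cdot G=F_{\mu\nu}G^{\mu\nu}$, and let $G=F$ or $G=\tilde F$ according to the required parity. For $n=2$ and $3$ we choose
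\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cc|ll}
$n$ & $C$ & $W_\mu$ & $\Sigma$\\ \hline
$2$ & $+$ & $\partial_\mu(F^a\cdot F^a)$ & $F^a\cdot G^a$\\
$2$ & $-$ & $f^{abc}F^b\cdot\partial_\mu F^c$ & $d^{abc}F^b\cdot G^c$\\
$3$ & $+$ & $\partial_\mu\big(f^{abc}\tr F^aF^bF^c\big)$ & $f^{abc}\tr F^aF^bG^c$\\
$3$ & $-$ & $d^{abc}F^a_{\mu\nu}\partial^\nu(F^b\cdot F^c)$ & $f^{abc}\tr F^aF^bG^c$
\end{tabular}
\end{center}
The traces are over Lorentz indices. In the second row the free color index is contracted in \eref{seed}. For larger $n$ we multiply $W_\mu$ and $\Sigma$ by a power of $F^a\cdot F^a$.

None of these polynomials vanishes on all free Maxwell fields, as one sees from a constant field plus a weak plane wave. Their massless correlators are therefore non-zero. So are the massive ones, which have the same short distance limit. In the notation of \eref{ray}, write the kernel of $\langle W_\mu W_\nu\rangle$ as $\sigma_1(u)g_{\mu\nu}+\sigma_2(u)\partial_\mu\partial_\nu$ and that of $\langle\Sigma\Sigma\rangle$ as $\sigma(v)$. Up to a non-zero factor depending only on $E$, \eref{fusion} gives
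\begin{align}
w_X\propto\kappa^{2J+1}\sigma(v)\Big[\sigma_1(u)M_2^2+\tfrac14\sigma_2(u)\big(E^2-M_1^2-M_2^2\big)^2\Big].
\end{align}
The bracket is a polynomial in $M_2^2$ that vanishes identically only if $\sigma_1(u)=\sigma_2(u)=0$. Since the kernels are analytic, $w_X\not\equiv0$ on $T_s$ for every $s>0$. The same holds at $m=0$. Now write $X=X_1+iX_2$ with $X_1,X_2\in\cV$. The weight is a quadratic form in $X$, so at a given $E$ at least one of $X_1$, $X_2$ and $X_1+X_2$ has a non-zero weight. We may therefore take $X\in\cV$.

For a function on $T_s$ put $\phi^*(u,v)=\overline{\phi(v,u)}$. The operator $fX$ is Hermitian when $f=f^*$. The variables $M_1^2$ and $M_2^2$ run along simple arcs, and on a simple arc every continuous function is a uniform limit of polynomials (Mergelyan's theorem \cite{Rudin}). So the polynomials $f$ are dense in the continuous functions on $T_s$. Replacing $f$ by $(f+f^*)/2$, we see that those with $f=f^*$ approximate every continuous $\phi=\phi^*$. For all of them $\int fw_X=\rho_E(fX,X)$ is real, which implies $w_X=w_X^*$.

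Given $k$, choose $k$ disjoint discs in the part $u<v$ of $T_s$ on which $w_X\ne0$. On the $j$th disc set $\phi_j=\chi_jw_X^{-1/2}$ with a real bump function $\chi_j$. Extend $\phi_j$ to the mirror disc by $\phi_j=\phi_j^*$, and by zero elsewhere. Then
\begin{align}\label{bumps}
\int_{T_s}\phi_i\phi_j\,w_X=2\delta_{ij}\int\chi_j^2 .
\end{align}
This matrix remains positive definite when the $\phi_j$ are approximated by polynomials. We conclude:

\medskip\noindent
(i) \emph{For every $E>E_0$, the form $\rho_E$ is positive definite on subspaces of $\cV$ of arbitrarily large dimension. The same holds for $\rho^0$.}
\medskip

\noindent
Using $i\chi_j$ instead of $\chi_j$ produces negative subspaces. Hence for $n\ge2$ positivity is not automatic even at spin zero.

We also need a version of (i) that is uniform near the threshold. The Taylor series of $b_X$ at the origin is non-zero. Its lowest homogeneous part gives
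\begin{align}
w_X(sy_1,sy_2)=s^{\mu}\big(w_0(y_1,y_2)+O(s)\big)
\end{align}
uniformly on $T_1$, for some exponent $\mu$ and some $w_0=w_0^*\not\equiv0$. As in \eref{bumps}, choose polynomials $\phi_j(y_1,y_2)=\phi_j^*$, of degree at most $D$, such that $\int\phi_i\phi_jw_0$ is positive definite. The operators
\begin{align}
U=\frac{\partial_\lambda^2-n^2m^2}{2nm},\qquad U'=\frac{\partial_\eta^2-n^2\bar m^2}{2n\bar m},\qquad Z=\frac{\partial^2-E_0^2}{2E_0}
\end{align}
act under the integral as $u$, $v$ and $s$, up to $O(s^2)$. Hence the operators $X_j=Z^D\phi_j(U/Z,U'/Z)X$ belong to $\cV$ and satisfy
\begin{align}
\rho_E(X_i,X_j)=s^{\mu+2D+2}\Big(\int_{T_1}\phi_i\phi_jw_0+O(s)\Big).
\end{align}
This proves:

\medskip\noindent
(ii) \emph{For every $k$ there are $X_1,\dots,X_k\in\cV$ whose matrix $\rho_E(X_i,X_j)$ is positive definite for all sufficiently small $s>0$.}

\paragraph{Deforming the operators}
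The positive directions just found depend on the energy. We now combine them into local operators that are positive at all energies. Let $O_1,O_2,\dots\in\cV$ be a finite or infinite sequence of operators of definite dimensions $d_i$, such that every finite matrix $\rho^0(O_i,O_j)$ is positive definite. We construct by induction operators
\begin{align}\label{goal}
\hat O_k=(\partial^2)^{\ell_k}O_k+(\text{lower dimension})\in\cV
\end{align}
such that every finite matrix $\rho_E(\hat O_i,\hat O_j)$ is positive definite for all $E>E_0$.

Suppose $\hat O_1,\dots,\hat O_{k-1}$ are given, with matrix of densities $\Gamma(E)$. Consider the Schur complement
\begin{align}
\rho^\perp_E(X,Y)=\rho_E(X,Y)-\sum_{i,j<k}\rho_E(X,\hat O_i)\,(\Gamma^{-1})_{ij}\,\rho_E(\hat O_j,Y).
\end{align}
We need $\rho_E^\perp(\hat O_k,\hat O_k)>0$ for all $E>E_0$. Acting with $\partial^2$ on an argument multiplies $\rho^\perp_E$ by $\tau$. For fixed $X$ and $Y$, the function $\rho_E^\perp(X,Y)$ is continuous, and by \eref{uv} it is polynomially bounded at large $E$. By \eref{weight}, near $s=0$ it is $s^{3n-5/2}$ times a meromorphic function of $s$.

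There is a positive direction of $\rho^\perp$ in each range of energies.

\emph{At large $E$}, \eref{uv} gives $\rho^\perp_E(O_k,O_k)\sim cE^{2d_k-4}$. The constant $c$ is the Schur complement in the massless matrix, so it is positive.

\emph{At a given finite $E$}, (i) provides a positive subspace of dimension $k$. It contains a non-zero $Y$ orthogonal to $\hat O_1,\dots,\hat O_{k-1}$. Then $\rho^\perp(Y,Y)>0$ at $E$, and hence in a neighborhood of $E$.

\emph{Near the threshold}, take $X_1,\dots,X_k$ from (ii). The $k-1$ linear equations $\sum_ja_j\rho_E(X_j,\hat O_i)=0$ have a non-zero solution $a_j$ that is real analytic in $\tau$ at $E_0^2$. For this solution $\sum a_ia_j\rho^\perp_E(X_i,X_j)=\sum a_ia_j\rho_E(X_i,X_j)$ is positive at small $s$. It behaves as a positive constant times a power of $s$. This leading term is unchanged if the $a_j$ are replaced by Taylor polynomials of high enough order. With $\tau\to\partial^2$ we obtain an operator $Y_0\in\cV$ such that $\rho^\perp_E(Y_0,Y_0)>0$ for all small $s>0$.

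By compactness there are finitely many operators $Y_0,Y_1,\dots,Y_L=O_k$, with $L\ge1$, and energies $E_0<E_1<\dots<E_{L+1}=\infty$, such that $\rho^\perp_E(Y_j,Y_j)>0$ for all finite $E>E_0$ in $[E_j,E_{j+1}]$. Put $\xi=E_0^2/\tau$ and, for a large integer $\nu$,
\begin{align}
\pi_0=\xi^\nu,\qquad\pi_L=(1-\xi)^\nu,\qquad\pi_j=\xi^\nu(1-\xi)^\nu\quad(0<j<L).
\end{align}
Define the real symmetric matrix
\begin{align}
H_{ij}(\xi)=\frac{\pi_i\pi_j\,\rho^\perp_E(Y_i,Y_j)}{\mathcal N(\xi)} .
\end{align}
Here $\mathcal N$ is a positive continuous function on $(0,1)$, chosen so that $H_{LL}=1$ near $\xi=0$ and $H_{00}=1$ near $\xi=1$. At each end all other entries carry a factor $\xi^\nu$ or $(1-\xi)^\nu$, so for large $\nu$ they tend to zero. Thus $H$ extends continuously to $[0,1]$.

On the $j$th interval let $c(\xi)$ be the $j$th unit vector up to a sign. Starting with a plus sign at $j=L$, choose the signs so that the mixed term of $H$ between neighboring vectors is non-negative at each junction. At a junction $H$ is then positive on the entire segment joining the two vectors, and by continuity this remains true nearby. We may therefore interpolate along these segments. The result is a continuous vector $c(\xi)$ with
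\begin{align}
c^THc>0\ \text{ on }[0,1],\qquad c_L(0)=1 .
\end{align}
By the Weierstrass theorem there is a real polynomial vector with the same two properties. For large $\ell$ the expression
\begin{align}
\hat O_k=\sum_{j=0}^L\tau^\ell\,c_j(\xi)\,\pi_j(\xi)\,Y_j\,\Big|_{\tau\to\partial^2}
\end{align}
is then a local Hermitian operator, and $\rho^\perp_E(\hat O_k,\hat O_k)=\tau^{2\ell}\mathcal N\,c^THc>0$. Every term with $j<L$ contains $\xi^\nu$. If $2\nu$ exceeds all dimensions occurring in the $Y_j$, the term of highest dimension is $(\partial^2)^\ell O_k$. This establishes \eref{goal}. By scaling, the other terms come with positive powers of $|m|$.

To apply this, choose Yang-Mills operators $\cO_1,\cO_2,\dots$ that form a basis of those with $2n$ gluons in the given channel, modulo the null vectors of the free density at $E=1$. Their balanced parts satisfy our hypothesis, because the free Yang-Mills density is positive. Counting indices shows that all dimensions in the channel are congruent to $J$ modulo $2$. So any other such operator, multiplied by a high power of $\partial^2$, is a combination of the $(\partial^2)^{\ell_i}\cO_i$ with real polynomial coefficients in $\partial^2$, up to the massless field equations. The same combination of the $\hat O_i$ is a soft deformation of it. The case $n=1$ was settled by \eref{subst}, and different types and channels are orthogonal. We have arrived at the main result.

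\result{2}{Every Yang-Mills operator with an even number of gluons has a physical soft deformation. The deformations can be chosen so that all of them together, for all gluon numbers and channels, form a physical family.}

The hypothesis of the construction can be met in every channel. Indeed, (i) for $\rho^0$ gives an infinite orthogonal sequence of positive operators. Each can be given a definite dimension by inserting powers of $\partial^2$, which does not change $\rho^0$. For $n=2$ we obtain densities that are strictly positive for all $\tau>16\alpha^2$. Conversely, singlet bilinears have $C=+$, so by Result 1 no physical operator with $C=-$ has weight below $16\alpha^2$. For $C=+$ the bound $4\alpha^2$ of Result 1 is attained by the bilinears tabulated above.

\result{3}{Physical operators exist in every channel $J^{P+}$ for $N\ge2$ and in every channel $J^{P-}$ for $N\ge3$. The lowest possible threshold is exactly $\tau=4\alpha^2$ for $C=+$ and $\tau=16\alpha^2$ for $C=-$. In the original theory these values are $2\gam^2$ and $8\gam^2$.}

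\paragraph{Constructing an explicit $C$-odd operator}
For spin one there is a simple quartic solution. Assume $N\ge3$ and $\re m^2\ge0$, which includes the original theory. Let $\boldsymbol\lambda_\pm=\mathbf B\pm i\mathbf E$ and $\boldsymbol\eta_\pm=\mathbf B'\pm i\mathbf E'$ be the self-dual and anti-self-dual parts of the field strengths, and define
\begin{align}\label{oddball}
\mathbf Y^e_\pm=f^{cde}\,\boldsymbol\lambda^c_\pm\times\boldsymbol\eta^d_\pm,\qquad
\boldsymbol\Omega_\pm=d^{abe}\,(\boldsymbol\lambda^a_\pm\cdot\boldsymbol\eta^b_\pm)\,\mathbf Y^e_\pm .
\end{align}
Since $\boldsymbol\Omega_+^\dagger=\boldsymbol\Omega_-$, these are the two halves of a Hermitian antisymmetric tensor of dimension eight. In the rest frame $\boldsymbol\Omega_++\boldsymbol\Omega_-$ has $J^{PC}=1^{+-}$ and $i(\boldsymbol\Omega_+-\boldsymbol\Omega_-)$ has $1^{--}$. The polynomial is not zero. For $\boldsymbol\lambda_+=\boldsymbol\eta_+=\mathbf F$ its third component is proportional to the color trace $\tr(F_3^2[F_1,F_2])$. This is non-zero when $F_1,F_2$ are the first two Pauli matrices in the upper left block and $F_3={\rm diag}(1,0,-1,0,\dots)$.

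On the time axis every contraction is proportional to $\delta^{ab}\delta_{ij}$, with a coefficient that depends only on $t$, the species and the two chiralities $\chi,\chi'$. With $\Sigma_\pm=\boldsymbol\lambda^a_\pm\cdot\boldsymbol\eta^a_\pm$ and a fixed color $e$, Wick's theorem therefore gives
\begin{align}\label{factor}
\langle\Omega_{\chi i}(x)\Omega_{\chi'j}(0)\rangle=c\,\langle\Sigma_\chi(x)\Sigma_{\chi'}(0)\rangle\,\langle Y^e_{\chi i}(x)Y^e_{\chi'j}(0)\rangle .
\end{align}
The constant $c$ is a ratio of squared norms of real coefficient tensors, so it is positive and independent of $\chi,\chi'$. By Euclidean covariance \eref{factor} holds for all $x$. The first factor has a positive density because it has spin zero.

For the second factor we use \eref{twobody}. By \eref{waves}, the polarization sum for two $\lambda$ fields of equal chirality is $-m^2$ times the unit matrix. For opposite chiralities it is a matrix $\Pi$ with eigenvalues $(\omega+p)^2$, $(\omega-p)^2$ and $m^2$. For $\eta$ one finds $-\bar m^2$ and a matrix $\Pi'$ with eigenvalues $(\bar\omega-p)^2$, $(\bar\omega+p)^2$ and $\bar m^2$ on the same eigenvectors. The matrix $\rho_E(Y_\chi^\dagger,Y_{\chi'})$ is thus a positive multiple of
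\begin{align}
\begin{pmatrix}\mathcal D&6|m|^4\\6|m|^4&\mathcal D\end{pmatrix},\qquad\mathcal D=\tr\Pi\,\tr\Pi'-\tr(\Pi\Pi').
\end{align}
We have $\tr\Pi\,\tr\Pi'=|3m^2+4p^2|^2>9|m|^4$ for $p>0$. Moreover $|(\omega\pm p)(\bar\omega\mp p)|=|\omega^2-p^2|=|m|^2$, so $|\tr(\Pi\Pi')|\le3|m|^4$. Hence $\mathcal D>6|m|^4$, and the matrix is positive definite.

Equation (\ref{factor}) is therefore the correlator of a product of two independent generalized free fields with positive metric, and $\boldsymbol\Omega_\pm$ is physical. Both parities occur, since the equal chirality correlator is negligible at short distances.

\paragraph{Conclusions}
At leading order, the construction of physical operators from $i$-field strengths succeeds exactly for an even number of gluons. Complex cuts are absent only when all contributions come from equal numbers of $\lambda$ and $\eta$. This balance does not guarantee positivity, as \eref{negative} shows, but soft terms can always restore it without changing the leading ultraviolet behavior. The deformed operators cover every $J^{PC}$ for $N\ge3$, and their joint two-point functions define a positive scalar product. The channels with $C=-$ need four $i$-particles, so their threshold energy is twice that of the channels with $C=+$.

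As in \cite{Sorella}, all statements concern two-point functions computed with the quadratic action. We make no claim about renormalization, higher orders in the coupling or higher correlation functions. For several pairs the general construction proves existence but gives no bound on the number of derivatives. It would be useful to know the lowest dimension needed in each channel.

\end{document}
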